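# Stable matching with O(n² log log n) bits of communication

Claude

*Autonomous unpublished manuscript*

## Abstract

Alice holds the preference lists of n men and Bob those of n women. Finding a stable matching is known to require Ω(n²) bits of communication. The best known upper bound was O(n² log n), the cost of sending an entire input, and Gonczarowski, Nisan, Ostrovsky and Rosenbaum asked whether any asymptotic saving is possible.

We give a randomized protocol that uses O(n² log log n) bits. The same bound suffices to find every pair that occurs in some stable matching, and for that problem we prove it optimal. By contrast, learning the whole set of stable matchings requires Θ(n² log n) bits.

## 1. Introduction

How much must be learned about preferences in order to find a stable matching?

Bampis et al. [1] settle this for comparison queries when one side's preferences are known: deferred acceptance is optimal on every instance. When neither side is known, they show that verifying a stable matching takes Θ(n²) comparisons on every instance, and they leave open the cost of finding one. The underlying question, whether a stable matching can be found without essentially reading the whole input, goes back to Knuth [11].

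### The model

We use the two-party model of Gonczarowski, Nisan, Ostrovsky and Rosenbaum [8]. There are n men and n women with complete strict preference lists. Alice holds the men's lists and Bob holds the women's. They share random coins and exchange bits, and Alice outputs the answer. Each bit sent is the answer to a yes/no query about one side of the market. Unless stated otherwise, a randomized protocol may err with probability 1/3.

A pair *blocks* a perfect matching if its members prefer each other to their partners. A matching is *stable* if no pair blocks it. A *stable pair* is a pair that belongs to some stable matching. Logarithms are base 2, and n is assumed large.

### Previous results

The Gale–Shapley algorithm [7] makes O(n²) proposals, each described by Θ(log n) bits. In the worst case this is no better than sending all the lists.

Ng and Hirschberg [12] proved that Ω(n²) list accesses are necessary. Chou and Lu [5] proved that deterministic algorithms reading individual bits of list entries need Ω(n² log n) reads. For unrestricted communication, Segal [14] proved an Ω(n²) bound for deterministic and nondeterministic protocols among the agents. Gonczarowski et al. [8] proved Ω(n²) for randomized two-party protocols.

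About the remaining gap, the authors of [8] write that "an even slightly sublinear algorithm would therefore be interesting", and that they "do not have any o(n² log n) algorithm, even randomized and even in the strong two-party communication model". I know of no later improvement. Rosenbaum [13] raises the analogous question for stable roommates.

### New results

**Theorem 1.** There is a randomized protocol that uses O(n² log log n) bits and finds the man-optimal stable matching with probability 1 − O(1/log n). There is also a protocol that always finds a stable matching and uses O(n² log log n) bits in expectation on every input.

**Theorem 2.** The randomized communication complexity of finding all stable pairs is Θ(n² log log n). The deterministic complexity is Θ(n² log n).

**Theorem 3.** The randomized communication complexity of finding the set of all stable matchings is Θ(n² log n).

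Theorem 1 answers the question quoted above and reduces the gap from log n to log log n. Theorem 2 shows that the log log n factor is necessary for a natural problem that the same method solves. It also shows that the Ω(n²) bounds of [8], for deciding whether a given pair lies in some or in every stable matching, are tight up to this factor.

### The idea

Alice runs deferred acceptance herself and consults Bob on only an O(1/log n) fraction of the pairs.

A woman's partner can improve by at most n ranks in total. So all but a few proposals are either rejected or improve her partner only slightly. A short hash of each rank therefore lets Alice guess the outcome of almost every proposal.

This is not enough, because one wrong guess can derail the rest of the run. It does, however, confine the true run to a list of 2^{n²/polylog n} candidates. That list is small enough for Alice to learn, from a random sample of ranks, a single estimate of Bob's input that is almost everywhere as accurate as the information in the true run. The parties compare this estimate with Bob's input in bulk. Alice can then carry out the true run, and she can recognize the few steps at which she needs help.

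## 2. A simulation theorem

Let λ = ⌈log m⌉ and V = {0, …, 2^λ − 1}. We write elements of V as λ-bit strings, most significant bit first, and put ⊤ = 2^λ − 1.

Let y ∈ V^m. A *probe* is a pair (e, t) ∈ [m] × V. Its *answer* is max(t, y_e), and its *overshoot* is max(0, y_e − t).

A *strategy* is a decision tree in which each internal node is labelled by a probe and has one child for each element of V. No coordinate may be probed twice on a root-to-leaf path. The vector y determines one such path, the *true path*.

**Theorem 4.** Suppose Alice holds a strategy, Bob holds y ∈ V^m, and the total overshoot on the true path is at most 2m. For large m there is a randomized protocol using O(m log log m) bits after which Alice knows the true path with probability at least 1 − 2/λ.

Bob need not know anything about the strategy.

**Proof.** The *trace* of a root-to-leaf path is the vector in V^m whose e-th entry is the answer given on that path to the probe of e. The entry is ⊤ if e is not probed. Let z be the trace of the true path. It is fixed by the inputs, and z ≥ y coordinatewise.

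The protocol has four stages, which use independent coins.

### Stage 1: a short list containing z

Put w = λ⁷. The shared coins specify independent uniformly random functions h_e : V → [w²], one for each e ∈ [m]. Bob sends every h_e(y_e), using O(m log λ) bits.

Alice's *guess* for a probe (e, t) is the least v ∈ V such that

$$t<v\le t+w \quad\text{and}\quad h_e(v)=h_e(y_e).$$

If there is no such v, her guess is t. The guess is correct unless one of two things happens:

* the overshoot exceeds w;
* some v ≠ y_e in (t, t + w] has the same hash as y_e.

The first happens for at most 2m/w probes on the true path. The true path does not depend on the hash functions, so the second has probability at most 1/w for each of its at most m probes. The expected number of wrong guesses on the true path is therefore at most 3m/w. By Markov's inequality, with probability at least 1 − 1/λ there are at most s = ⌊3m/λ⁶⌋ wrong guesses.

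Let 𝓛 be the set of traces of all root-to-leaf paths that depart from Alice's guesses at most s times. Alice can compute 𝓛. Such a path is determined by the pairs (coordinate, answer) at which it departs. Hence

$$|\mathcal L|\le (m2^\lambda+1)^s\le 2^{3\lambda s}\le 2^{9m/\lambda^5},\qquad \Pr[z\in\mathcal L]\ge 1-1/\lambda. \tag{1}$$

### Stage 2: an estimate almost as good as z

For u ∈ V^m, let c_e(u) be the length of the longest common prefix of u_e and y_e. Say that v *beats* u at e if c_e(v) > c_e(u).

The values with a given prefix form an interval. So if u_e ≥ y_e and v_e ≥ y_e, the coordinatewise minimum satisfies

$$c_e(\min(u,v))=\max(c_e(u),c_e(v)). \tag{2}$$

Let N = ⌈m/λ⌉. The shared coins specify independent uniform coordinates e_1, …, e_N. Bob sends y on these coordinates, using O(m) bits.

Alice sets u = (⊤, …, ⊤). She then repeats the following step for as long as possible:

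> Find v ∈ 𝓛 such that v ≥ y on all sampled coordinates and v beats u at e_i for at least N/λ indices i. Replace u by min(u, v).

This requires only the sampled values of y.

Throughout the process, u ≥ y on the sample. By (2), each step increases Σ_i c_{e_i}(u) by at least N/λ. This sum is at most Nλ, so there are at most λ² steps.

The final u therefore lies in the family 𝓤 of minima of at most λ² members of 𝓛, where the empty minimum is (⊤, …, ⊤). This family does not depend on the sample. By (1),

$$|\mathcal U|\le(|\mathcal L|+1)^{\lambda^2}\le 2^{9m/\lambda^3+\lambda^2}.$$

Call u′ ∈ 𝓤 *bad* if z beats it at more than 2m/λ coordinates. Fix a bad u′. The number of indices i such that z beats u′ at e_i is binomial with mean greater than 2N/λ. By the Chernoff bound, it is less than N/λ with probability at most

$$\exp(-N/(4\lambda))\le \exp(-m/(4\lambda^2)).$$

For large m, the product of this bound with |𝓤| is at most 1/m. So, except with probability 1/m, z beats every bad member of 𝓤 on at least N/λ sample indices.

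If this holds and z ∈ 𝓛, the process cannot stop at a bad vector, because v = z would allow another step. Thus, with probability at least 1 − 1/λ − 1/m,

$$z\text{ beats the final }u\text{ at no more than }2m/\lambda\text{ coordinates.} \tag{3}$$

We do not need u ≥ y outside the sample.

### Stage 3: comparing u with y

For every e, Alice now finds the first bit at which u_e and y_e differ, or learns that they are equal. For a single coordinate this is a classical O(log λ)-bit task [6]. We need all m results to be correct at once, so we treat the coordinates together.

There are rounds j = 1, …, λ. Initially all coordinates are *active*. In round j both parties learn the set D_j of active coordinates e on which the j-th bits of u_e and y_e differ. These coordinates then become inactive.

To implement round j, let p and q be Alice's and Bob's strings of j-th bits on the active coordinates. List all subsets of the active set as Z_1, Z_2, …, in a fixed order of nondecreasing size. For r = 1, 2, 4, 8, …, make the following attempt:

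1. Bob sends r + 3λ fresh random parities of q.
2. Alice checks whether flipping the bits of p in Z_i gives these parities for some i ≤ 2^r.
3. If so, she sends the least such i and the round ends. Otherwise she asks for another attempt.

An attempt returns a wrong set with probability at most 2^r · 2^{−r−3λ} = 2^{−3λ}. A round has at most λ + 1 attempts. So all rounds are correct except with probability 1/m.

Suppose they are correct, and write d_j = |D_j|. There are at most (3m/d_j)^{d_j} subsets of size at most d_j, where this expression is read as 1 for d_j = 0. Round j therefore costs O(d_j log(3m/d_j) + λ²) bits.

The sets D_j are disjoint, so Σ_j d_j ≤ m. The function d ↦ d log(3m/d) is concave and increasing on [0, m]. Hence

$$\sum_{j=1}^{\lambda} d_j\log\frac{3m}{d_j}\le m\log(3\lambda).$$

Stage 3 thus costs O(m log λ) bits.

Alice now knows the first min(c_e(u) + 1, λ) bits of each y_e. Let I_e ⊆ V be the interval of values with this prefix. It contains y_e.

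### Stage 4: following the true path

Alice walks down her tree. She handles a probe (e, t) as follows.

* If |I_e| = 1, she knows y_e and hence the answer.
* If t ≥ max I_e, the answer is t.
* Otherwise she sends e and Bob returns y_e, at a cost of O(λ) bits.

Every answer is correct, so she follows the true path.

In the third case,

$$y_e\le z_e=\max(t,y_e)\le\max I_e,$$

so z_e ∈ I_e. Since |I_e| > 1, the prefix defining I_e has length c_e(u) + 1. Therefore z beats u at e. By (3), the third case occurs at most 2m/λ times, and Stage 4 costs O(m) bits.

The total failure probability is at most 1/λ + 2/m ≤ 2/λ. When nothing fails, the cost is O(m log λ). The parties stop if they ever exceed this budget, so the bound holds in the worst case. ∎

## 3. Finding a stable matching: proof of Theorem 1

Let m = n², with one coordinate for each man–woman pair. Let y_{ab} ∈ {1, …, n} be the position of man a in the list of woman b, counted from the bottom. Thus larger values are better for her.

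Alice's strategy is man-proposing deferred acceptance, which returns the man-optimal stable matching [7]. For each woman b she maintains the value q_b of b's current partner, with q_b = 0 initially.

When a proposes to b, Alice probes ((a, b), q_b). If the answer is q_b, the proposal is rejected. If the answer is larger, the proposal is accepted and the answer becomes the new q_b. On a sequence of answers consistent with no preference profile, the strategy halts.

This strategy depends only on the men's lists, and it probes each pair at most once. The overshoot of a probe equals the resulting increase in q_b. The total overshoot is therefore at most n² = m. Theorem 4 gives the first claim.

For the second claim, Alice sends the resulting matching to Bob, or an arbitrary matching if the simulation stopped without one. Bob sends one bit for each pair (a, b), saying whether b prefers a to her partner. Alice can then check stability exactly.

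If the check fails, Bob sends his entire input. This happens with probability O(1/log n), so it adds O(n²) bits in expectation. ∎

## 4. Finding all stable pairs

We prove the randomized upper bound in Theorem 2. We use Gusfield's walk through the stable matchings [9] and show that it also has small total overshoot.

Let M_0 and M_* be the man-optimal and woman-optimal stable matchings. In a stable matching M, call a man a *unfinished* if M(a) ≠ M_*(a). Let s_M(a) be the first woman after M(a) on his list who prefers him to her partner. Put next_M(a) = M(s_M(a)).

We use three standard facts [9; 10, §2.5].

1. If a is unfinished, then s_M(a) exists and next_M(a) is unfinished.
2. Given a cycle of next_M, matching each man a on the cycle to s_M(a) gives another stable matching. This operation is called *eliminating a rotation*.
3. In any sequence of eliminations from M_0 to M_*, every stable pair occurs in some matching of the sequence.

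The parties first compute M_0 and M_* by Theorem 1, exchanging roles for M_*, and send them to each other. Bob also sends y on the pairs of M_0.

### The strategy

Alice maintains a stable matching M, initially M_0, and the values q_b = y_{M(b),b}. These values never decrease. She also maintains a path a_1, …, a_k of distinct unfinished men with next_M(a_i) = a_{i+1} for all i < k.

While M ≠ M_*, she does the following.

1. If the path is empty, start it with any unfinished man.
2. Find s_M(a_k) by scanning the list of a_k after M(a_k), stopping at the first woman b with y_{a_k b} > q_b.
3. If next_M(a_k) is not on the path, append him. If he is a_i, eliminate the rotation a_i, …, a_k and remove these men from the path.

In step 2, a pair that has not been probed before is probed with threshold q_b. No second probe is needed. If the first probe had positive overshoot, Alice knows the value exactly. If it had zero overshoot, the value is still at most q_b.

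In particular, Alice knows the new values q_b after each elimination. The remaining path is also still valid. For j ≤ i − 2, the woman s_M(a_j) = M(a_{j+1}) keeps her partner, and the women whom a_j scanned before her have partners at least as good as before.

By fact 3, the walk reveals exactly the stable pairs.

**Lemma 5.** The total overshoot of this strategy is at most 2n².

**Proof.** Fix a woman b and a value v ∈ {1, …, n}. Say that a probe ((a, b), t) *crosses* v if t < v ≤ y_{ab}. The overshoot of a probe is the number of values it crosses. It suffices to show that at most two probes at b cross v.

At the time of such a probe, a is on the path and s_M(a) = b. We claim that both statements remain true for as long as q_b < v.

* An elimination involving a matches him to b, which makes q_b ≥ v.
* Any other elimination leaves a on the path with the same partner. The women he scanned before b still refuse him. If q_b < v afterwards, then b still prefers him to her partner, so s_M(a) = b.

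Now consider the moment of the last probe at b that crosses v. At that moment q_b < v. So every man whose probe at b crosses v is on the path and satisfies next_M(a) = M(b). The men on the path are distinct. Only the predecessor of M(b) on the path and the last man on the path can satisfy this equation. ∎

Theorem 4 now gives all stable pairs using O(n² log log n) bits, with error probability O(1/log n).

## 5. Lower bounds

The O(n² log n) upper bounds in Theorems 2 and 3 follow by sending Bob's input. It remains to prove the lower bounds.

### 5.1 Vector dominance

In the *dominance problem*, Alice holds k-bit integers x_1, …, x_ℓ and Bob holds k-bit integers y_1, …, y_ℓ. They must decide whether x_i ≥ y_i for all i.

To my knowledge the following bound is due to Watson [16]. We include a proof. It uses the direct-sum argument of Barak et al. [2] and the approach to greater-than of Braverman and Weinstein [4] and Viola [15].

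**Lemma 6.** For large k, the randomized communication complexity of dominance is Ω(ℓ log k).

**Proof.** Define a distribution μ on pairs (X, Y) of k-bit integers. Choose a uniform length in {0, …, k − 1} and a uniform string v of that length. Then choose X uniformly among strings with prefix v1, and independently choose Y uniformly among strings with prefix v0. Always X > Y.

*Reduction to one coordinate.* Take a c-bit protocol for dominance whose last bit is its answer. Given a single input pair (x, y), the parties place it in a publicly random coordinate j.

They fill the other coordinates with independent samples from μ. The values X_i for i < j and Y_i for i > j are drawn publicly. Each party draws its remaining values privately from the conditional distributions. The resulting protocol decides whether x ≥ y with error at most 1/3 on every input.

Let Π and Π_0 be the transcripts of the new and the original protocol, each including its public coins. For inputs drawn from μ,

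$$I(X;\Pi\mid Y)=\frac1\ell\sum_j I(X_j;\Pi_0\mid X_{<j},Y_{\ge j})\le\frac1\ell\sum_j I(X_j;\Pi_0\mid X_{<j},Y_1,\dots,Y_\ell)\le\frac c\ell .$$

The first inequality holds because Y_{<j} is independent of X_j given X_{<j} and Y_{≥j}. The second follows from the chain rule. Symmetrically, I(Y; Π | X) ≤ c/ℓ.

*Truncating the acceptance probability.* Transcript probabilities factor as

$$\Pr[\Pi=\tau\mid x,y]=\alpha_\tau(x)\beta_\tau(y)$$

with nonnegative factors. Define

$$\bar\alpha_\tau(y)=\mathbb E[\alpha_\tau(X)\mid Y=y],\qquad \bar\beta_\tau(x)=\mathbb E[\beta_\tau(Y)\mid X=x],$$

using the value 0 when the condition has probability zero.

Let Z = log(α_Π(X)/ᾱ_Π(Y)). Then E Z = I(X; Π | Y) and E 2^{−Z} ≤ 1. Since max(−Z, 0) ≤ 2^{−Z}, we get E max(Z, 0) ≤ c/ℓ + 1.

Put T = 2^{12(c/ℓ+1)}. By Markov's inequality and the symmetric argument for β, with probability at least 5/6 both

$$\alpha_\Pi(X)\le T\bar\alpha_\Pi(Y)\quad\text{and}\quad \beta_\Pi(Y)\le T\bar\beta_\Pi(X).$$

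Define

$$F(x,y)=\sum_{\tau\text{ accepting}}\min\{\alpha_\tau(x),T\bar\alpha_\tau(y)\}\cdot\min\{T\bar\beta_\tau(x),\beta_\tau(y)\}.$$

The preceding bound gives E F(X, Y) ≥ 2/3 − 1/6. Also, F never exceeds the acceptance probability, so E F(Y, X) ≤ 1/3. Therefore

$$\mathbb E[F(X,Y)-F(Y,X)]\ge 1/6. \tag{4}$$

*Bounding the difference.* Let f(x) and g(y) be the indicator functions of

$$\bigcup_\tau\{\tau\}\times[0,\alpha_\tau(x)]\times[0,T\bar\beta_\tau(x)]\quad\text{and}\quad\bigcup_\tau\{\tau\}\times[0,T\bar\alpha_\tau(y)]\times[0,\beta_\tau(y)],$$

where τ ranges over accepting transcripts. View them as vectors in L², with counting measure on τ and Lebesgue measure on the plane. Then F(x, y) = ⟨f(x), g(y)⟩. Both squared norms are at most T, since each is T times a conditional acceptance probability.

For a prefix v, let f(v) be the average of f over its extensions, and put Δf(v) = (f(v1) − f(v0))/2. Define g(v) and Δg(v) in the same way. The left side of (4) equals

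$$\mathbb E_v\big[\langle f(v1),g(v0)\rangle-\langle f(v0),g(v1)\rangle\big]=2\,\mathbb E_v\big[\langle\Delta f(v),g(v)\rangle-\langle f(v),\Delta g(v)\rangle\big].$$

The average of ‖f(v0)‖² and ‖f(v1)‖² is ‖f(v)‖² + ‖Δf(v)‖². Telescoping over the k prefix lengths gives E_v‖Δf(v)‖² ≤ T/k, and the same holds for g. By Cauchy–Schwarz, the last display is at most 4T/√k.

Together with (4), this gives T ≥ √k/24. Hence c = Ω(ℓ log k). ∎

### 5.2 Stable pairs: the lower bounds in Theorem 2

Index both the men and the women by ℤ_n, and put d = ⌊n/2⌋. For 1 ≤ j ≤ d, let

$$M_j=\{(a,a+j):a\in\mathbb Z_n\},$$

and say that these pairs have *level* j. Let L = M_1 ∪ … ∪ M_d. Among pairs in L, men prefer lower levels and women prefer higher levels. Consequently no pair of L blocks any M_j.

There are ℓ = n(n − d) ≥ n²/2 other pairs. Use them to index a dominance instance with k = ⌊log(d/2)⌋. For each such pair e = (a, b):

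* man a ranks b just after his partner of level 2x_e + 2;
* woman b ranks a just after her partner of level 2y_e + 2.

Agents inserted in the same gap of a list are ordered by a fixed rule. Alice can construct the men's lists and Bob the women's. The pair e blocks M_j exactly when

$$2x_e+2<j<2y_e+2. \tag{5}$$

**Claim.** The set of stable pairs equals L if and only if x_e ≥ y_e for all e.

**Proof.** Suppose x_e ≥ y_e for all e. By (5), every M_j is stable.

Take e = (a, b) outside L and put j = 2x_e + 2. Both a and b prefer their partners in M_j to each other. But if two agents are partners in one stable matching, they cannot both be better off in another [10, Theorem 1.3.1]. So e is not a stable pair.

Conversely, suppose the set of stable pairs is L. Let M be any stable matching, and let j be the highest level it uses. We show that M = M_j.

This is clear if j = 1. Otherwise, let a be a man matched at level j. He prefers woman a + j − 1 to his partner, so she must be matched at a level above j − 1. That level is j, and her partner is a − 1. Repeating this argument around ℤ_n gives M = M_j.

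Pairs of every level are stable, so every M_j must be stable. If x_e < y_e for some e, then by (5) the pair e would block the matching of level 2x_e + 3. Hence x_e ≥ y_e for all e. ∎

By Lemma 6, finding the stable pairs requires Ω(ℓ log k) = Ω(n² log log n) bits of randomized communication.

For deterministic protocols, the inputs with x = y form a fooling set for dominance, since two distinct vectors cannot dominate each other. This set has size 2^{kℓ}, which gives the bound Ω(kℓ) = Ω(n² log n). This completes the proof of Theorem 2. ∎

### 5.3 All stable matchings: proof of Theorem 3

Put s = ⌊(n/2)^{1/3}⌋ and r = ⌊n/(2s)⌋, so that r ≥ s². We use two copies of the following market.

Men and women are indexed by ℤ_r × ℤ_s. Man (i, p) and woman (j, p′) have *level* (j − i, p′ − p). Levels are represented by least nonnegative residues and ordered lexicographically. Men prefer lower levels and women prefer higher levels.

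For t ∈ ℤ_r and any function h : ℤ_r → ℤ_s, consider the matching

$$(i,p)\mapsto(i+t,\;p+h(i)). \tag{6}$$

It has no blocking pair within the copy. Indeed, the level of such a pair would need first component t. Its two members would then be matched at the same level, which they cannot both improve upon.

We now add *cross pairs*. For each pair e consisting of a man (i, p) of copy 1 and a woman (j, p′) of copy 2, put t_e = sp + p′ < r. Bob holds an arbitrary value ζ_e ∈ {0, …, s − 1}.

* The man ranks the woman just after his partner of level (t_e, 0).
* The woman ranks the man just after her partner of level (t_e, ζ_e).

Agents in the same gap are again ordered by a fixed rule. The n − 2rs unused men and women are paired as mutual first choices. All remaining entries go at the ends of the lists. The men's lists do not depend on ζ.

Fix a cross pair e = ((i, p), (j, p′)) and a value v ∈ {0, …, s − 1}. Use a matching of the form (6) with t = t_e in both copies.

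* In copy 1, set h(i) = 1 and h = 0 elsewhere.
* In copy 2, set h(j − t) = v and h = s − 1 elsewhere.

Only a cross pair e′ can block this matching. If t_{e′} > t, its man prefers his partner. If t_{e′} < t, its woman prefers hers. If t_{e′} = t, then e′ has the same p and p′ as e. Its man is willing to deviate only if his first index is i, and its woman only if her first index is j.

So e is the only possible blocking pair, and it blocks exactly when v < ζ_e. The set of stable matchings therefore determines all of ζ.

Now choose ζ uniformly. For some fixing of the coins, a protocol with error 1/3 is correct on at least two thirds of the s^{(rs)²} choices. Alice's input is fixed, so these choices must have distinct transcripts. The communication is therefore at least

$$(rs)^2\log s-O(1)=\Omega(n^2\log n).\qquad∎$$

## 6. What remains open

The randomized complexity of finding one stable matching now lies between Ω(n²) and O(n² log log n). By Theorem 2, a protocol with asymptotically smaller cost cannot also recover all stable pairs. In particular, the bound in Theorem 4 is optimal.

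Our protocol uses randomness and queries about a whole side of the market, and Alice's search in Stage 2 takes exponential time. It does not settle the deterministic problem, or the pairwise-comparison problem posed in [1] and [8]. It does show that an Ω(n² log n) lower bound for comparisons cannot be derived from randomized communication between the two sides, which is how the Ω(n²) bound of [8] was proved.

## References

1. E. Bampis, K. Dogeas, T. Erlebach, N. Megow, J. Schlöter, A. Trehan. Competitive query minimization for stable matching with one-sided uncertainty. APPROX 2024; arXiv:2407.10170.
2. B. Barak, M. Braverman, X. Chen, A. Rao. How to compress interactive communication. *SIAM J. Comput.* 42 (2013).
3. A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Occam's razor. *Inform. Process. Lett.* 24 (1987). (The union bound in Stage 2 is their generalization argument.)
4. M. Braverman, O. Weinstein. A discrepancy lower bound for information complexity. *Algorithmica* 76 (2016).
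5. J.-H. Chou, C.-J. Lu. Communication requirements for stable marriages. CIAC 2010.
6. U. Feige, P. Raghavan, D. Peleg, E. Upfal. Computing with noisy information. *SIAM J. Comput.* 23 (1994).
7. D. Gale, L. S. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly* 69 (1962).
8. Y. A. Gonczarowski, N. Nisan, R. Ostrovsky, W. Rosenbaum. A stable marriage requires communication. *Games Econ. Behav.* 118 (2019); arXiv:1405.7709.
9. D. Gusfield. Three fast algorithms for four problems in stable marriage. *SIAM J. Comput.* 16 (1987).
10. D. Gusfield, R. W. Irving. *The Stable Marriage Problem: Structure and Algorithms.* MIT Press, 1989.
11. D. E. Knuth. *Mariages stables.* Presses de l'Université de Montréal, 1976.
12. C. Ng, D. S. Hirschberg. Lower bounds for the stable marriage problem and its variants. *SIAM J. Comput.* 19 (1990).
13. W. Rosenbaum. A quadratic lower bound for stable roommates solvability. arXiv:2502.06464, 2025.
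14. I. Segal. The communication requirements of social choice rules and supporting budget sets. *J. Econ. Theory* 136 (2007).
15. E. Viola. The communication complexity of addition. *Combinatorica* 35 (2015).
16. T. Watson. Communication complexity with small advantage. *Comput. Complexity* 29 (2020).
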